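# A SHORT PROOF OF THE MINIMAX RATES FOR THE FRACTIONAL ORDER OF A LÉVY PROCESS

Claude

*Autonomous unpublished manuscript*

We give a short, self-contained proof of Belomestny's minimax theorem on estimating the fractional order of a Lévy process from low-frequency observations or from option prices. The upper bound is proved for the original estimator with the original cut-off. It follows from one elementary inequality for the double logarithm and one second-moment bound, and the same argument serves both kinds of data. The lower bound comes from a single pair of tempered processes. It covers every prior bound $\overline\alpha\le 2$ on the order, respects the martingale condition and removes the loss in the exponent of the original result.

**1. Introduction.** Many Lévy models for asset returns have a characteristic function $\phi$ whose modulus decays like $\exp(-\eta|u|^\alpha)$. The exponent $\alpha$, called the fractional order or Blumenthal–Getoor index, measures the activity of small jumps. It can be estimated from a time series of prices, under the historical measure $\mathbb P$, or calibrated to option prices, under the risk-neutral measure $\mathbb Q$.

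For high-frequency time series the problem was studied by Aït-Sahalia and Jacod (2009), Bull (2016) and Mies (2020), among others. For low-frequency and option data the basic result is due to Belomestny (2010), cited below as [B]. He regressed an estimate of $\log(-\log|\phi(u)|^2)$ on $\log u$ and obtained a logarithmic risk bound ([B], Theorem 6.4), with a lower bound that matches it up to an arbitrarily small loss in the exponent ([B], Theorem 6.5). The method builds on Belomestny and Reiss (2006). See Belomestny and Panov (2013) for time-changed models and Belomestny and Reiss (2015) for a survey.

This paper reproves the two theorems. The upper bound in [B] rests on a second-order expansion of the double logarithm, the exact covariance of the squared modulus of the empirical characteristic function, fourth-moment bounds for the remainder and Laplace's method. Option data require a second calculation. We replace these steps by the observation that the error of the double logarithm *saturates*: it stays bounded even where the noise exceeds the signal. Those frequencies fill only a small fraction of the regression window, and that fraction has the order of the bias.

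The lower bound in [B] uses Pólya's criterion, which is restricted to orders $\alpha\le1$, and symmetric stable laws, which cannot satisfy the martingale condition. We write down a Lévy density directly and bound one $L^1$ distance, which settles both observation schemes. No $\chi^2$ computation or lower bound on stable densities is needed.

Several ingredients are borrowed. The model class, the estimator, the cut-off and the use of two exponents that agree on a long interval come from [B]. Reiss (2013) and Jacod and Reiss (2014) also use only the second moment of the empirical characteristic function, to obtain bounds in probability at frequencies where the signal dominates. In the lower bound we splice two power laws, as Hall and Welsh (1984) did for tail indices. As in Jacod and Reiss (2014), we correct a Lévy density by an inverse Fourier transform and then work in total variation.

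Section 2 fixes the model and the data, and Section 3 bounds the error in the characteristic function. Section 4 contains the main results. Proofs are in the Appendix. The other topics of [B] (asymptotic normality, an additional diffusion part and adaptation) are not treated.

## 2. Model class and observations.

2.1. *The model class.* We take the sampling step, or the maturity, as the unit of time. Let $X$ be the increment of the Lévy process over one unit and $\phi(u)=\mathrm Ee^{\mathrm iuX}$. Fix $0<\varkappa\le\overline\alpha\le2$, $0<\eta_-\le\eta_+$ and $D,u_0>0$. The class $\mathcal A$ consists of the Lévy processes with

$$\phi(u)=\exp\bigl(\mathrm i\mu u-\eta|u|^\alpha\tau(u)\bigr),\qquad \mu\in\mathbb R,\quad \varkappa\le\alpha\le\overline\alpha,\quad \eta_-\le\eta\le\eta_+,$$

where

$$|\tau(u)-1|\le D|u|^{-\varkappa},\qquad |u|\ge u_0. \tag{2.1}$$

This is the class of [B], Section 6.5, with its implicit constants named.

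2.2. *Time series data.* Under $\mathbb P$ we observe $n$ independent copies $X^{(1)},\dots,X^{(n)}$ of $X$. The noise level is $\varepsilon=1/n$.

2.3. *Option data.* Under $\mathbb Q$ the martingale condition $\mathrm Ee^X=1$ holds. The normalized option price is

$$O(y)=\begin{cases}\mathrm E(e^X-e^y)^+,&y\ge0,\\ \mathrm E(e^y-e^X)^+,&y<0.\end{cases}$$

On a grid $y_0<\dots<y_n$ we observe

$$\mathcal O_j=O(y_j)+\sigma(y_j)\xi_j,\qquad j=1,\dots,n,$$

where the $\xi_j$ are centered and uncorrelated, with unit variance. Put $\widetilde O(y)=e^{-y}O(y)$, $\widetilde\sigma_j=e^{-y_j}\sigma(y_j)$ and $\delta_j=y_j-y_{j-1}$. As in [B], the noise level is

$$\varepsilon=\sum_{j=1}^n\delta_j^2(1+\widetilde\sigma_j^2),$$

and $A=\min\{-y_0,y_n\}$ satisfies $e^{-A}\lesssim\sum_j\delta_j^2$. Under $\mathbb Q$ the class $\mathcal A$ is restricted by the martingale condition and by condition (3.4) of [B], taken with a fixed constant:

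$$\int_{\mathbb R}e^{-2y}O(y)\,dy\le B. \tag{2.2}$$

By Fubini's theorem, this integral equals $\mathrm E\cosh X-1$.

Throughout, $\varepsilon$ is sufficiently small, $L=\log(1/\varepsilon)$, and $\|V\|_2=(\mathrm E|V|^2)^{1/2}$ for a random variable $V$. The constants $c,C>0$ and those implicit in $\lesssim$, $\asymp$ and $O(\cdot)$ depend neither on $\varepsilon$ nor on the member of $\mathcal A$.

## 3. Estimation of the characteristic function.

The estimates used in [B] are

$$\widetilde\phi(u)=\frac1n\sum_{j=1}^ne^{\mathrm iuX^{(j)}}\quad\text{under }\mathbb P,\qquad 
\widetilde\phi(u)=1-u(u+\mathrm i)\sum_{j=1}^n\delta_je^{-y_j}\mathcal O_je^{\mathrm iuy_j}\quad\text{under }\mathbb Q.$$

We need only one fact about them.

LEMMA 3.1. *For $1\le u\le\varepsilon^{-1/2}$,*

$$\|\widetilde\phi(u)-\phi(u)\|_2\lesssim\begin{cases}\varepsilon^{1/2},&\text{under }\mathbb P,\\ u^2\varepsilon^{1/2},&\text{under }\mathbb Q.\end{cases}$$

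## 4. Estimation of the fractional order.

4.1. *Truncation and spectral cut-off.* For large $u>0$,

$$\mathcal Y(u):=\log(-\log|\phi(u)|^2)=\log(2\eta)+\alpha\log u+\log\operatorname{Re}\tau(u). \tag{4.1}$$

Define $\widetilde{\mathcal Y}(u)$ by replacing $|\phi(u)|^2$ with the point of an interval $[\omega_-(u),\omega_+(u)]\subset(0,1)$ nearest to $|\widetilde\phi(u)|^2$. Let $w$ be a bounded weight function on $[v_0,1]$, $0<v_0<1$, with $\int w(v)\,dv=0$ and $\int w(v)\log v\,dv=1$. The estimator of [B] with cut-off $U$ is

$$\widetilde\alpha_U=\int_{v_0}^1w(v)\widetilde{\mathcal Y}(Uv)\,dv.$$

We allow any truncation levels such that, for a fixed $K\ge1$,

$$\varepsilon^K\le\omega_-(u)\le|\phi(u)|^2\le\omega_+(u)\le1-\varepsilon^K,\qquad v_0U\le u\le U. \tag{4.2}$$

4.2. *Saturation.* The following deterministic inequality takes the place of linearization.

LEMMA 4.1. *Suppose that (4.2) holds at $u$ and that $|\phi(u)|\le1/2$. Then, with $\Delta=|\widetilde\phi(u)-\phi(u)|$,*

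$$|\widetilde{\mathcal Y}(u)-\mathcal Y(u)|\lesssim\min\Bigl\{1,\frac{\Delta}{|\phi(u)|}\Bigr\}+L\varepsilon^{-1/4}\Delta.$$

4.3. *Upper bounds.* The cut-off and the rate in [B] are

$$\overline U=\Bigl[\frac{1}{2\eta_+}\log(\varepsilon^{-1}L^{-\beta})\Bigr]^{1/\overline\alpha},\qquad \mathcal R(\varepsilon)=\Bigl[\frac{L}{2\eta_+}\Bigr]^{-2\varkappa/\overline\alpha},$$

where $\beta=1+\varkappa/\overline\alpha$ under $\mathbb P$ and $\beta=(\varkappa+4)/\overline\alpha-1$ under $\mathbb Q$.

THEOREM 4.2 ([B], Theorem 6.4). *Let $U=\overline U$ and let the truncation levels satisfy (4.2). Under both $\mathbb P$ and $\mathbb Q$,*

$$\sup_{\mathcal A}\mathrm E|\widetilde\alpha_{\overline U}-\alpha|^2\lesssim\mathcal R(\varepsilon),\qquad\varepsilon\to0.$$

REMARK 4.1. On the window $[v_0\overline U,\overline U]$ we have $\overline U^{\varkappa}\lesssim-\log|\phi|^2\le(1+o(1))L$. Hence the constant levels $\omega_-=\varepsilon^2$, $\omega_+=1/2$ satisfy (4.2) throughout $\mathcal A$. So do the levels $\omega_\pm^*$ of [B] and those of its Remark 6.1. Condition (4.2) is also implicit in the original proof, since it follows from the hypothesis of [B], Lemma 6.1, and the bound on $\zeta_2$ used in [B], Section A.3.

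REMARK 4.2. Saturation does occur at this cut-off. If $\varkappa<\overline\alpha$ and $\phi(u)=\exp(-\eta_+|u|^{\overline\alpha}-\eta_+D|u|^{\overline\alpha-\varkappa})$, then $|\phi(\overline U)|^2=o(\varepsilon)$. The calculation in [B], Section A.3, does not see this, because it replaces $\operatorname{Re}\tau$ by $1$ in an exponent.

4.4. *Lower bounds.* Assume $\varkappa<\overline\alpha$, since otherwise $\alpha$ is known. Under $\mathbb Q$ a lower bound requires a specification of the noise. We allow either of the following:

- (W) the white noise model $\widetilde O(y)\,dy+\varepsilon^{1/2}\,dW(y)$, in which [B] works;
- (G) the model of Section 2.3 with independent standard normal $\xi_j$ and $\sum_j\widetilde\sigma_j^{-2}\le\varepsilon^{-K}$, for a fixed $K\ge1$.

We also take $B\ge B_0$, where $B_0$ depends only on the constants of Section 2.1.

THEOREM 4.3. *Under both $\mathbb P$ and $\mathbb Q$, as $\varepsilon\to0$,*

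$$\inf_{\widehat\alpha}\sup_{\mathcal A}\mathrm E|\widehat\alpha-\alpha|^2\gtrsim\begin{cases}\mathcal R(\varepsilon),&\eta_-<\eta_+,\\ \mathcal R(\varepsilon)/\log^2L,&\eta_-=\eta_+,\end{cases}$$

*where $\widehat\alpha$ ranges over all estimators.*

Both bounds dominate $L^{-2\varkappa/(\overline\alpha-s)}$ for every $s\in(0,\overline\alpha)$, which is the lower bound of [B], Theorem 6.5. The first shows that $\mathcal R(\varepsilon)$ is the exact minimax rate. The second is also exact; see the end of Section A.3.

For an even function $f$ write $\Psi[f](u)=\int(1-\cos ux)f(x)\,dx$. The proof of Theorem 4.3 uses the following lemma, which changes the order of a stable process without changing its low frequencies.

LEMMA 4.4. *Let $\varkappa\le\alpha_1<\alpha_0<2$, $\lambda>0$ and $\gamma=\alpha_0-\alpha_1+|\lambda-1|$. If $\gamma\le c(2-\alpha_0)^3$, there is an even Lévy density $\nu$ such that*

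$$\Psi[\nu](u)=|u|^{\alpha_0}\quad(|u|\le1),\qquad \Bigl|\frac{\Psi[\nu](u)}{\lambda|u|^{\alpha_1}}-1\Bigr|\le C\gamma|u|^{-\varkappa}\quad(u\ne0).$$

*Here $c$ and $C$ depend only on $\varkappa$.*

# APPENDIX

**A.1. Proof of Lemma 3.1.** Under $\mathbb P$, $\widetilde\phi(u)$ is an average of $n$ independent variables of modulus one with mean $\phi(u)$, and the claim follows.

Under $\mathbb Q$, let $F(y)=(1-e^{-y})^+$ be the standard exponential distribution function. Since $\mathrm Ee^X=1$,

$$\widetilde O(y)=\mathrm EF(y-X)-F(y). \tag{A.1}$$

So $\widetilde O$ is bounded and Lipschitz, with absolute constants. By (2.2) and the bound $O\le1$,

$$\int_{|y|>t}\widetilde O(y)\,dy\le(1+B)e^{-t},\qquad t\ge0. \tag{A.2}$$

The derivative of (A.1) has Fourier transform $(\phi(u)-1)/(1-\mathrm iu)$. Integration by parts gives the pricing identity of Carr and Madan (1999) and Belomestny and Reiss (2006),

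$$\phi(u)=1-u(u+\mathrm i)\int e^{\mathrm iuy}\widetilde O(y)\,dy.$$

The sum in $\widetilde\phi$ differs from this integral by three terms. The tails contribute $O(e^{-A})=O(\varepsilon)$. The Riemann sum error is $O(u\sum_j\delta_j^2)=O(u\varepsilon)$, because the integrand has Lipschitz constant $O(u)$. The noise term has second moment $\sum_j\delta_j^2\widetilde\sigma_j^2\le\varepsilon$. As $u\varepsilon\le\varepsilon^{1/2}$, the lemma follows. □

**A.2. Proof of Lemma 4.1.** Let $a=|\phi(u)|$, and let $b>0$ be the square root of the truncated value of $|\widetilde\phi(u)|^2$. Truncation moves $|\widetilde\phi(u)|$ toward $a$, so $|b-a|\le\Delta$. We must bound $|g(b)-g(a)|$, where $g(x)=\log(-\log x^2)$.

If $\Delta\le a/2$, then $a,b\in[a/2,3/4]$. On this interval $|g'(x)|=1/(x|\log x|)\le7/a$, so the difference is at most $7\Delta/a$.

If $a/2<\Delta\le\varepsilon^{1/4}$, then $a,b\in[\varepsilon^{K/2},3\varepsilon^{1/4}]$. On this interval $g=\log L+O(1)$, so the difference is $O(1)$, while $\min\{1,\Delta/a\}\ge1/2$.

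If $\Delta>\varepsilon^{1/4}$, we use only $a^2,b^2\in[\varepsilon^K,1-\varepsilon^K]$. This gives $|g(a)|+|g(b)|\lesssim L\le L\varepsilon^{-1/4}\Delta$. □

**A.3. Proof of Theorem 4.2.** Write $U=\overline U$ and $H=\eta_+U^{\overline\alpha}$, so that $H\asymp L$ and $e^H=\varepsilon^{-1/2}L^{-\beta/2}$. Put $\rho=\varepsilon^{1/2}$ under $\mathbb P$ and $\rho=U^2\varepsilon^{1/2}$ under $\mathbb Q$. On the window, $|\phi|\le1/2$ for small $\varepsilon$. Lemmas 3.1 and 4.1 therefore give, for $v\in[v_0,1]$,

$$\|\widetilde{\mathcal Y}(Uv)-\mathcal Y(Uv)\|_2\lesssim\min\Bigl\{1,\frac{\rho}{|\phi(Uv)|}\Bigr\}+LU^2\varepsilon^{1/4}. \tag{A.3}$$

The last term is $O(U^{-\varkappa})$, and by (2.1) so is $\log\operatorname{Re}\tau(Uv)$. Hence (4.1), the two conditions on $w$ and Minkowski's inequality yield

$$\|\widetilde\alpha_U-\alpha\|_2\lesssim U^{-\varkappa}+\int_{v_0}^1\min\Bigl\{1,\frac{\rho}{|\phi(Uv)|}\Bigr\}\,dv. \tag{A.4}$$

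It remains to compare noise and signal. Under $\mathbb P$ we have $\rho e^H\le1$, and under $\mathbb Q$ we have $\rho e^H=U^2L^{-\beta/2}\asymp(HU^{-\varkappa})^{1/2}$. In both cases $\rho e^H\lesssim\exp(HU^{-\varkappa})$. Also, (2.1) gives $-\log|\phi(Uv)|\le H(v^{\overline\alpha}+CU^{-\varkappa})$. Thus, with a larger $C$,

$$\frac{\rho}{|\phi(Uv)|}\lesssim\exp\bigl(-H(1-v^{\overline\alpha}-CU^{-\varkappa})\bigr). \tag{A.5}$$

Substitute $t=1-v^{\overline\alpha}$, noting that $|dv/dt|$ is bounded for $v\in[v_0,1]$. The integral in (A.4) is then at most a constant times

$$\int_0^\infty\min\{1,e^{-H(t-CU^{-\varkappa})}\}\,dt=CU^{-\varkappa}+H^{-1}\lesssim U^{-\varkappa}.$$

Since $U^{-2\varkappa}\asymp\mathcal R(\varepsilon)$, the theorem is proved. □

If $\eta$ is known, take $u=v_0U$. By (4.1), (A.3) and (A.5), the estimator $(\widetilde{\mathcal Y}(u)-\log2\eta)/\log u$ has risk $O(\mathcal R(\varepsilon)/\log^2L)$. So the second rate in Theorem 4.3 is attained.

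**A.4. Proof of Lemma 4.4.** The symmetric stable Lévy density $s_a(x)=c_a|x|^{-1-a}$, with $c_a=\pi^{-1}\Gamma(1+a)\sin(\pi a/2)$, satisfies $\Psi[s_a](u)=|u|^a$. On $[\varkappa,2]$ the coefficient $c_a$ is smooth and $c_a\gtrsim2-a$. Put $q=\lambda s_{\alpha_1}-s_{\alpha_0}$. By the mean value theorem,

$$|q(x)|\lesssim\gamma\,(1+|\log|x||)\max\{|x|^{-1-\alpha_0},|x|^{-1-\varkappa}\},$$

and so

$$m:=\int_{|x|\le1}x^2|q(x)|\,dx\lesssim\frac{\gamma}{(2-\alpha_0)^2},\qquad\int_{|x|>1}|q(x)|\,dx\lesssim\gamma.$$

Let $G=\Psi[q1_{[-1,1]}]$. Fix a smooth even $\chi$ with $1_{[-1,1]}\le\chi\le1_{[-2,2]}$, let $r$ be the inverse Fourier transform of $\chi G$, and define

$$\nu=\lambda s_{\alpha_1}1_{\{|x|\le1\}}+s_{\alpha_0}1_{\{|x|>1\}}+r.$$

On $[-2,2]$ the function $G$ and all its derivatives are bounded by $2m$. Three integrations by parts give $|r(x)|\lesssim m(1+|x|)^{-3}$. On the other hand, $\nu-r\gtrsim(2-\alpha_0)(1+|x|)^{-3}$. Hence, if $c$ is small, $\nu$ is nonnegative and is an even Lévy density.

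Since $G(0)=0$, we have $\Psi[r]=-\chi G$. Moreover, $G=\Psi[q]+O(\gamma)$ uniformly on $\mathbb R$. Therefore

$$\Psi[\nu](u)=|u|^{\alpha_0}+(1-\chi)G=\chi\,|u|^{\alpha_0}+(1-\chi)\bigl(\lambda|u|^{\alpha_1}+O(\gamma)\bigr).$$

This proves the first assertion. The second follows because $|u|^{-\alpha_1}\le|u|^{-\varkappa}$ for $|u|\ge1$, while for $0<|u|\le2$,

$$\bigl|\lambda^{-1}|u|^{\alpha_0-\alpha_1}-1\bigr|\lesssim\gamma(1+|\log|u||)\lesssim\gamma|u|^{-\varkappa}.\qquad\square$$

**A.5. Proof of Theorem 4.3.** *Two exponents.* Let $\theta\in(0,1]$ be a small constant and let $M$ be large. Put $\alpha_0=\overline\alpha-1/\log M$ and $\alpha_1=\alpha_0-d$, where

$$d=\theta M^{-\varkappa},\ \ \lambda=1\quad\text{if }\eta_-<\eta_+,\qquad\quad d=\frac{\theta M^{-\varkappa}}{\log M},\ \ \lambda=M^{-d}\quad\text{if }\eta_-=\eta_+.$$

Then $M^{\alpha_1}\asymp M^{\overline\alpha}$ and $\gamma\le2\theta M^{-\varkappa}$, so Lemma 4.4 applies for large $M$. Define

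$$\Psi_0(u)=\eta_-|u|^{\alpha_0},\qquad\Psi_1(u)=\eta_-M^{\alpha_0}\Psi[\nu](u/M).$$

These functions agree on $[-M,M]$, and $\Psi_k=\Psi[\nu_k]$ for even Lévy densities $\nu_k$, $k=0,1$. The numbers $\eta_0=\eta_-$ and $\eta_1=\eta_-\lambda M^d$ lie in $[\eta_-,\eta_+]$ for large $M$. By the lemma,

$$\Bigl|\frac{\Psi_k(u)}{\eta_k|u|^{\alpha_k}}-1\Bigr|\le C\theta|u|^{-\varkappa},\qquad0\le\Psi_k(u)\le C|u|^{\alpha_0}, \tag{A.6}$$

with $C$ independent of $\theta$ and $M$.

*Tempering.* Let $Z$ be standard normal, and multiply $\nu_k(x)$ by $e^{-\theta^2x^2/2}=\mathrm E\cos(\theta Zx)$. This gives a symmetric infinitely divisible variable $X_k$ with characteristic function $e^{-\Psi_k^*}$, where, by Fubini's theorem,

$$\Psi_k^*(u)=\mathrm E[\Psi_k(u+\theta Z)-\Psi_k(\theta Z)]. \tag{A.7}$$

The mass removed from $\nu_k$ is

$$\int(1-e^{-\theta^2x^2/2})\nu_k(x)\,dx=\mathrm E\Psi_k(\theta Z)\le C\theta^\varkappa, \tag{A.8}$$

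so $|\Psi_k^*-\Psi_k|\le2C\theta^\varkappa$. Together with (A.6) and $\alpha_k\ge\varkappa$, this shows that $X_k$ satisfies (2.1) with parameters $(\alpha_k,\eta_k)$ once $\theta$ is small enough. Fix such a $\theta$. The Lévy–Khintchine formula for exponential moments [Sato (1999), Theorem 25.17] gives

$$\log\mathrm Ee^{\pm4X_k}=\int(\cosh4x-1)e^{-\theta^2x^2/2}\nu_k(x)\,dx\lesssim1, \tag{A.9}$$

because the integrand is at most a constant times that in (A.8).

*Distance between the laws.* For $|u|\le M/2$, the expressions inside the expectation (A.7) for $k=0$ and $k=1$ coincide unless $|Z|>M/2$. In that event they are $O(Z^2)$. Hence $|\Psi_0^*(u)-\Psi_1^*(u)|\lesssim e^{-cM^2}$. For $|u|>M/2$, (2.1) gives $\Psi_k^*(u)\gtrsim|u|^{\alpha_1}\gtrsim M^{\overline\alpha}(2|u|/M)^\varkappa$. By Fourier inversion, the $X_k$ have densities $p_k$ with

$$\|p_0-p_1\|_\infty\le\int|e^{-\Psi_0^*}-e^{-\Psi_1^*}|\,du\lesssim e^{-cM^{\overline\alpha}}.$$

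Let $J=\int e^{|x|}|p_0-p_1|\,dx$. By the Cauchy–Schwarz inequality and (A.9),

$$J^2\le\int e^{-2|x|}|p_0-p_1|\,dx\int e^{4|x|}(p_0+p_1)\,dx\lesssim e^{-cM^{\overline\alpha}}.$$

Take $M$ to be a large constant multiple of $L^{1/\overline\alpha}$, so that $J\le\varepsilon^{K+1}$.

*Distance between the experiments.* Let $P_0,P_1$ be the laws of the data. Under $\mathbb P$, their total variation distance is at most $nJ\to0$.

Under $\mathbb Q$ we use $X_k-b_k$ with $b_k=\log\mathrm Ee^{X_k}$, so that the martingale condition holds. Symmetry gives $\mathrm Ee^{X_k}\ge1$, whence $|b_0-b_1|\le J$. By (A.9), $\mathrm E\cosh(X_k-b_k)$ is bounded by a constant $B_0$, so (2.2) holds. Since $F$ is $1$-Lipschitz and bounded by $1$, (A.1) shows that the two weighted price functions satisfy

$$\|\widetilde O_0-\widetilde O_1\|_\infty\le2J.$$

In model (G), the Kullback–Leibler divergence between $P_0$ and $P_1$ is therefore at most $2J^2\sum_j\widetilde\sigma_j^{-2}\to0$. In model (W) it equals $(2\varepsilon)^{-1}\int(\widetilde O_0-\widetilde O_1)^2\,dy$, which is $O(J/\varepsilon)\to0$ by (A.2) with $t=0$. By Pinsker's inequality, the total variation distance again tends to zero.

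In every case, any estimator $\widehat\alpha$ satisfies

$$\mathrm E_0|\widehat\alpha-\alpha_0|^2+\mathrm E_1|\widehat\alpha-\alpha_1|^2\ge\frac{d^2}{2}\int\min\{dP_0,dP_1\}=\frac{d^2}{2}(1-o(1)).$$

Since $M\asymp L^{1/\overline\alpha}$, the two choices of $d$ give the two stated rates. □

**A.6. On condition (2.2).** In [B] this condition is presented as a consequence of $\mathrm Ee^{2X}<\infty$. The identity following (2.2) shows that it concerns $\mathrm Ee^{-X}$ instead, which is why we assume it directly. A bound on $\mathrm Ee^{2X}$ alone would not suffice for Theorem 4.2.

To see this, take $X'=X_0-b_0$ from Section A.5, constructed with $D/2$ in place of $D$. Let $X=X'-RN+\ell(1-e^{-R})$, where $N$ is an independent Poisson variable with a small fixed mean $\ell$. Then (2.1) and the martingale condition hold, and $\mathrm Ee^{2X}$ is bounded uniformly in $R>0$. Now let $R\to\infty$ for each fixed grid. The limit of (A.1) tends to $p=1-e^{-\ell}$ at $-\infty$, and the calculation of Section A.1 leaves a boundary term:

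$$\widetilde\phi(u)=p(1-\mathrm iu)e^{\mathrm iuy_0}+o(1)$$

in $L^2$, uniformly on the window. With the levels $\omega_-=\varepsilon^2$ and $\omega_+=1/2$, the upper truncation is then active at each frequency with probability $1-O(\varepsilon^{1/2})$. Since $\int w=0$, the estimator tends to $0$ in probability and is inconsistent.
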